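\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}
\def\d{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf Runaway threshold for bubble walls in local equilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Whether a bubble wall in local thermal equilibrium runs away is usually decided by asking whether a stationary solution exists. Simulations have shown that many walls run away although there is such a solution, and the best replacement criterion so far contains a parameter fitted to them. We derive the threshold for weak transitions without any adjustable parameter. A matched asymptotic expansion reduces the passage of the wall through the sound speed to one equation with memory, governed by a dimensionless force $F$. For this equation we prove that there is a single critical value $F_c$, given by a min-max formula. Above it the wall breaks through at its first attempt. Below it the wall never breaks through, and its mean velocity tends to that of the stationary deflagration. For a quartic potential with barrier height $V_b$ and latent heat $\Lambda$, in a plasma of enthalpy $\omega$, the critical driving pressure is $C\,V_b^{1/3}\Lambda^{4/3}\omega^{-2/3}$ with $1.76<C<2.44$. In the weak limit this lies parametrically below both the stationary threshold and the fitted one.
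\end{abstract}

\tableofcontents

\section{Introduction}

First-order phase transitions in the early Universe could have generated the baryon asymmetry~\cite{KRS} and a background of gravitational waves~\cite{review}. Both predictions depend on how fast the bubbles expand. The most basic question is whether the walls settle into a deflagration or accelerate to nearly the speed of light.

In general the wall velocity is obtained from Boltzmann equations~\cite{MP} or from a phenomenological friction term~\cite{IKKL,EKNS}. The plasma resists the wall even in local equilibrium, because the wall heats it~\cite{KN,MPS,BST}. Ai, Garbrecht and Tamarit~\cite{AGT} showed that entropy conservation then gives the matching condition $\gamma_+T_+=\gamma_-T_-$, which fixes the velocity. They found stationary solutions up to a critical strength $\alpha_{\rm crit}$, and concluded that walls run away above this value and not below it. The method was extended to spherical flow, hybrids and general sound speeds in Ref.~\cite{ALV}. The maximal stationary obstruction was worked out in Ref.~\cite{ANV}.

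These works determine when a stationary solution exists, which leaves open whether a nucleated bubble reaches it. Krajewski, Lewicki and Zych~\cite{KLZ} observed in simulations that it often does not, because the wall becomes supersonic before the heated shell has formed (see also Ref.~\cite{KLNZ}). The work closest to ours is that of Laurent and Vanvlasselaer~\cite{LV}. They propose a dynamical runaway criterion based on an analytical expansion and a fit to simulations, and find that it classifies about 98\% of their sample correctly. As far as we know, the threshold has not been derived in a controlled limit. Nor has it been shown that there is only one threshold, since a wall that is thrown back by its own heat might get through at a later attempt.

In this work we settle both points for weak transitions. The outcome is decided in a narrow range of velocities around the sound speed, where the wall keeps pace with the sound it emits. There the dynamics reduces to
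\begin{align}\label{eq:main}
 \ddot X(t)=F-\int_{-\infty}^t\d t'\,k\big(X(t)-X(t')\big)\,,
\end{align}
with a kernel $k$ fixed by the wall profile. We show that this equation has a sharp threshold $F_c$, characterize it by a variational formula, and bound it on both sides. The resulting runaway criterion is Eq.~\eqref{eq:criterion}. Its scaling differs from those of Refs.~\cite{AGT,ANV,LV}. A sound barrier is also familiar for magnetic domain walls~\cite{BIC}, and power-law thresholds for capture into resonance are known in other systems~\cite{FF}.

Our arguments are of two kinds. The reduction to Eq.~\eqref{eq:main} is a matched asymptotic expansion, for which we give the order of the neglected terms but no convergence proof. The statements about Eq.~\eqref{eq:main} itself are proved. No numerical computation is involved.

The paper is organized as follows. In Section~\ref{sec:force} we obtain the force on an accelerating wall and derive Eq.~\eqref{eq:main}. In Section~\ref{sec:threshold} we establish the threshold and bound it. In Section~\ref{sec:models} we express it through the effective potential and compare with the earlier criteria. Section~\ref{sec:conc} contains our conclusions. We consider a single spherical bubble in a perfect fluid in Minkowski spacetime.

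\section{Analysis of accelerating bubble walls}
\label{sec:force}

\subsection{Total force on the wall}

We write the effective potential as
\begin{align}
 V_{\rm eff}(\phi,T)=-\tfrac13a_+T^4+W(\phi,T)\,,
\end{align}
with $W$ smooth and $W(0,T)=0$. The symmetric phase $\phi=0$ has sound speed $c_s=1/\sqrt3$, and we denote its enthalpy at the nucleation temperature $T_n$ by $\omega$. At the critical temperature $T_c$ the minima $\phi=0$ and $\phi=\phi_0$ have equal depth and positive curvature, and they are joined by a kink $\phi_k(z)$. The function $q(\phi)=T\partial_TW|_{T_c}$ is the enthalpy released when the field reaches $\phi$, so that $\Lambda=q(\phi_0)>0$ is the latent heat. We assume that $q$ is monotonic across the kink, and define a tension and a thermal width by
\begin{align}
 \sigma=\int\d z\,\phi_k'^2\,,\qquad
 \frac1{D_0}=\frac1{\Lambda^2}\int\d z\left(\frac{\d q(\phi_k)}{\d z}\right)^2 .
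\end{align}
Let $\Delta p>0$ be the pressure difference between the phases at $T_n$. The bag parameters $b=a_-/a_+$ and $\alpha_N$ of Ref.~\cite{AGT} are related to these quantities by
\begin{align}
 \delta\equiv1-b=\frac{\Lambda}{\omega}\,,\qquad
 \alpha_p\equiv\alpha_N-\frac{1-b}{3}=\frac{4\Delta p}{3\omega}\,.
\end{align}

With $\gamma_s=(1-c_s^2)^{-1/2}$, our expansion parameter $\varepsilon$ is defined by
\begin{align}\label{eq:eps}
 \varepsilon^3=\frac{c_s^3\Lambda^2D_0}{2\gamma_s^4\,\omega\sigma}\,.
\end{align}
We call the transition weak if
\begin{align}\label{eq:weak}
 \varepsilon\ll1\,,\qquad \delta\ll\varepsilon^2\,.
\end{align}
Both conditions hold for $a_+\to\infty$ at fixed $W$, where $\delta\sim\varepsilon^3$. The threshold will be found at $\Delta p\sim\varepsilon^2\sigma/D_0$, and we use this counting from now on. The critical radius $R_0=2\sigma/\Delta p\sim D_0/\varepsilon^2$ is then much larger than the wall width.

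In local equilibrium a smooth radial flow with velocity $v$ obeys
\begin{align}
 \Box\phi+\partial_\phi V_{\rm eff}=0\,,\qquad
 \partial_\mu(su^\mu)=0\,,\qquad
 \partial_t(\gamma Tv)+\partial_r(\gamma T)=0\,,
\end{align}
where $s=-\partial_TV_{\rm eff}$. The last equation is the Euler equation. For a stationary flow it gives the matching condition of Ref.~\cite{AGT}. We put $T=T_n(1+\vartheta)$, so that the relative change of $s$ is $\vartheta/c_s^2-q/\omega$ to first order. The fluid equations become
\begin{align}
 \frac{\partial_t\vartheta}{c_s^2}+\partial_rv+\frac{2v}{r}=\frac{\partial_tq}{\omega}\,,\qquad
 \partial_tv+\partial_r\vartheta=0\,.
\end{align}
For the outgoing and ingoing waves $\Theta_\pm=(\vartheta\pm c_sv)/2$ they read
\begin{align}\label{eq:sound}
 (\partial_t\pm c_s\partial_r)\Theta_\pm=\frac{c_s^2}{2\omega}\,\partial_tq-\frac{c_s^2v}{r}\,.
\end{align}

We next expand the scalar equation to first order in $\vartheta$ and multiply it by $-\partial_r\phi$. This gives
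\begin{align}
 -\partial_t(\partial_t\phi\,\partial_r\phi)
 +\partial_r\Big[\tfrac12(\partial_t\phi)^2+\tfrac12(\partial_r\phi)^2-W(\phi,T_n)\Big]
 +\frac2r(\partial_r\phi)^2=\vartheta\,\partial_rq\,.
\end{align}
To leading order $\phi=\phi_k(\gamma_w(r-R(t)))$ with $\gamma_w=(1-\dot R^2)^{-1/2}$. Integration across the wall then yields the familiar thin-wall equation (see, e.g., Ref.~\cite{LV})
\begin{align}\label{eq:wall}
 \sigma\left(\gamma_w^3\ddot R+\frac{2\gamma_w}{R}\right)=\Delta p-P\,,\qquad
 P=-\int\d r\,\vartheta\,\partial_rq\,.
\end{align}
Here $P$ is the backreaction force per unit area due to the heating of the plasma.

\subsection{Backreaction force away from the sound speed}
\label{sec:outer}

If $\dot R$ is not close to $c_s$, sound crosses the wall quickly. Inside the wall we can then replace $\partial_t$ by $-\dot R\partial_r$ in Eq.~\eqref{eq:sound} and drop the last term, which gives
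\begin{align}
 \Theta_\pm=\frac{c_s^2\dot R\,q}{2\omega(\dot R\mp c_s)}+{\rm const}\,.
\end{align}
The constants are set by the waves entering the wall, which are of order $\delta$. For a supersonic wall moving into unperturbed plasma they vanish, and
\begin{align}\label{eq:Psuper}
 P=\frac{\Lambda^2}{2\omega}\,\frac{c_s^2\dot R^2}{\dot R^2-c_s^2}\,.
\end{align}
This decreases with the velocity, as found in Ref.~\cite{AGT}, and tends to $\Lambda^2/4\omega$. For a subsonic wall $\Theta_+$ enters from behind. On approaching $c_s$ from either side, the dominant term is
\begin{align}\label{eq:Pnear}
 P\simeq\frac{\mathcal A}{2|\dot R-c_s|}\,,\qquad \mathcal A=\frac{c_s^3\Lambda^2}{2\omega}\,.
\end{align}

Since $\mathcal A\sim\varepsilon\Delta p$, the backreaction is negligible as long as $|\dot R-c_s|\gg\varepsilon$. A wall that starts from the critical bubble therefore follows the solution of Eq.~\eqref{eq:wall} with $P=0$,
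\begin{align}\label{eq:free}
 \gamma_w=\frac{2R}{3R_0}+\frac{R_0^2}{3R^2}\,.
\end{align}
It reaches the sound speed at $R_*=1.654\,R_0$, as noted in Ref.~\cite{LV}. The net force per unit area at that moment is
\begin{align}\label{eq:f}
 f=\Delta p-\frac{2\sigma\gamma_s}{R_*}=\chi\,\Delta p\,,\qquad
 \chi=\frac13\left(1-\frac{R_0^3}{R_*^3}\right)=0.2597\,.
\end{align}

Suppose that the wall gets to $\dot R-c_s\gg\varepsilon$. It then overtakes the compression wave emitted earlier, whose amplitude at the wall is of order $\delta/(\dot R-c_s)$, and afterwards feels the force~\eqref{eq:Psuper}. At both stages $P\ll\Delta p$. Hence $\gamma_w\simeq R\Delta p/3\sigma$ grows without bound, and the wall runs away. Everything thus depends on the range $|\dot R-c_s|\sim\varepsilon$.

\subsection{Backreaction force at the sound speed}
\label{sec:inner}

In this range only $\Theta_+$ is resonant. Let $D=D_0/\gamma_s$ be the contracted width, and write
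\begin{align}
 -\partial_rq=\frac{\Lambda}{D}\,h\!\left(\frac{r-R}{D}\right),\qquad h\geq0\,,\qquad \int h=\int h^2=1\,.
\end{align}
The function $h$ is smooth, and $h$ and $h'$ decay exponentially. With $\partial_tq\simeq-c_s\partial_rq$, integration of Eq.~\eqref{eq:sound} along its characteristics gives
\begin{align}
 \Theta_+(r,t)=\frac{\mathcal A}{\Lambda D}\int_{-\infty}^t\d t'\,h\!\left(\frac{r-c_s(t-t')-R(t')}{D}\right).
\end{align}
We insert this into Eq.~\eqref{eq:wall} and measure the position of the wall relative to a sound front, $X=(R-c_st)/D$. The result is
\begin{align}
 \sigma\gamma_s^3D\,\frac{\d^2X}{\d t^2}=f-\frac{\mathcal A}{D}\int_{-\infty}^t\d t'\,k\big(X(t)-X(t')\big)\,,\qquad
 k(x)=\int\d x'\,h(x')h(x'+x)\,.
\end{align}
By Eq.~\eqref{eq:eps}, $\varepsilon^3=\mathcal AD/(\sigma\gamma_s^3)$. If time is measured in units of $D/\varepsilon$, we therefore obtain Eq.~\eqref{eq:main}, with
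\begin{align}\label{eq:F}
 \dot R=c_s+\varepsilon\,\dot X\,,\qquad F=\frac{f}{f_0}\,,\qquad
 f_0=\frac{\mathcal A}{\varepsilon}=\left(\frac{\sigma\Lambda^4}{48\,\omega^2D_0}\right)^{1/3}.
\end{align}
Here and in Section~\ref{sec:threshold}, a dot on $X$ refers to the rescaled time. Matching to Section~\ref{sec:outer} requires
\begin{align}\label{eq:incoming}
 \dot X\to-\infty\quad\text{for}\quad t\to-\infty\,.
\end{align}
For large $|\dot X|$ the memory term tends to $1/(2|\dot X|)$, which reproduces Eq.~\eqref{eq:Pnear}.

Let us list what has been neglected. The crossing lasts a time $D/\varepsilon\sim\varepsilon R$. The changes of $f$ and $\gamma_w$ during it, the term $v/r$ and the wave $\Theta_-$ therefore give relative corrections of order $\varepsilon$. The kink is deformed at relative order $\varepsilon^2$, which affects its rate of change of momentum at relative order $\varepsilon$. The wave has amplitude $\Theta_+\sim\delta/\varepsilon$, and nonlinear terms shift its speed by the same order. Compared with the detuning $\varepsilon$, this is a correction of order $\delta/\varepsilon^2$. The sound speeds of the two phases differ only at orders $\delta$ and $\varepsilon^3$. Finally, the force~\eqref{eq:Pnear}, accumulated during the approach, shifts $R_*$ by a relative amount $\varepsilon\ln(1/\varepsilon)$. All of these are small under the conditions~\eqref{eq:weak}.

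\section{Runaway threshold in local equilibrium}
\label{sec:threshold}

We now study Eq.~\eqref{eq:main} for $F>0$. The kernel is even, $k$ and $k'$ decay exponentially, and
\begin{align}
 0\leq k\leq k(0)=1\,,\qquad \int k=1\,.
\end{align}
We denote the memory term by $Q[X](t)$. By a solution we always mean one that satisfies Eq.~\eqref{eq:incoming}. For any solution, $Q\to0$ and $\ddot X\to F$ as $t\to-\infty$.

While $X$ is decreasing, we can regard $Z=\dot X^2/2$ as a function of the position $x$. It obeys
\begin{align}\label{eq:Z}
 Z'(x)=F-\int_x^\infty\d x'\,\frac{k(x-x')}{\sqrt{2Z(x')}}\,.
\end{align}
This form shows that solutions exist. Fix $Z(0)=Z_0\geq1/(2F^2)$ and integrate Eq.~\eqref{eq:Z} over $x\geq0$. The resulting map preserves order and takes the set $Z_0+Fx/2\leq Z\leq Z_0+Fx$ into itself, so monotone iteration converges to a fixed point. This defines $X$ up to some time $t_0$. From there on, Eq.~\eqref{eq:main} is a Volterra equation with a Lipschitz kernel and $0\leq Q\leq{\rm const}+(t-t_0)$, and the solution continues for all times. We shall not need uniqueness, because all statements below hold for every solution.

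\subsection{The wall has only one attempt}
\label{sec:once}

Let $M(x)=\int_0^xk$, which has the sign of $x$. For any reference time $t_a$, the quantity
\begin{align}\label{eq:energy}
 E=\tfrac12\dot X^2-FX+U(X)+\int_{t_a}^t\d t'\,M\big(X(t)-X(t')\big)
\end{align}
is conserved, where
\begin{align}
 U(x)=\int_{-\infty}^x\d x'\int_{-\infty}^{t_a}\d t'\,k\big(x'-X(t')\big)\,.
\end{align}
Indeed, $M(0)=0$ gives $\dot E=\dot X(\ddot X-F+Q)=0$.

Suppose that $\dot X(t_a)=0$ and that $X<X(t_a)$ immediately after $t_a$. If the wall first came back to $X(t_a)$ at a time $t_b$, conservation of $E$ would give
\begin{align}
 \tfrac12\dot X(t_b)^2=-\int_{t_a}^{t_b}\d t\,M\big(X(t_a)-X(t)\big)<0\,.
\end{align}
This is impossible, so $X<X(t_a)$ at all later times.

This applies at every zero of $\dot X$ with $\ddot X\leq0$. For $\ddot X<0$ it is obvious. For $\ddot X=0$ it follows from $\dddot X=-k(0)=-1$, which holds whenever $\dot X=0$. We also note that $X$ cannot converge to a finite limit, since then $Q\to\infty$ and $\ddot X\to-\infty$.

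Now follow a solution from $t=-\infty$. If $\dot X$ has no zero, or if $\ddot X=0$ at its first zero, $X$ is bounded above at late times. Otherwise $\ddot X>0$ at the first zero, and $X$ begins to increase. A second zero has $\ddot X\leq0$ and again bounds $X$ from then on. If there is no second zero, $X\to+\infty$.

Let us call a $C^2$ function $Y(t)$ a \emph{passage} if, after shifts of $t$ and $Y$,
\begin{align}
 Y(0)=0\,,\qquad \ddot Y(0)>0\,,\qquad t\dot Y(t)>0\ \ (t\neq0)\,,\qquad Y(\pm\infty)=+\infty\,.
\end{align}
We have shown that \emph{every solution is either a passage or bounded above at late times}. In the second case we say that the wall is captured.

\subsection{Runaway walls}

A passage need not solve Eq.~\eqref{eq:main}. The largest force needed to drive the wall along it is $\Phi[Y]=\sup_t(\ddot Y+Q[Y])$. We define
\begin{align}\label{eq:Fc}
 F_c=\inf_{\text{passages }Y}\ \sup_t\left[\ddot Y(t)+\int_{-\infty}^t\d t'\,k\big(Y(t)-Y(t')\big)\right].
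\end{align}
Section~\ref{sec:bounds} shows that $0<F_c<\infty$.

On the descending and ascending branches of a passage, let $Z_-(x)$ and $Z_+(x)$ be the values of $\dot Y^2/2$ at $Y=x$. Put $n_\pm=(2Z_\pm)^{-1/2}$. Then $\ddot Y=Z_\pm'$, and the memory term on the two branches is
\begin{subequations}\label{eq:Qpm}
\begin{align}
 Q_-(x)&=\int_x^\infty\d x'\,k(x-x')\,n_-(x')\,,\\
 Q_+(x)&=\int_0^\infty\d x'\,k(x-x')\,n_-(x')+\int_0^x\d x'\,k(x-x')\,n_+(x')\,.
\end{align}
\end{subequations}
Both decrease when $Z_\pm$ increase, because a faster wall leaves less heat at each point. This monotonicity allows an argument by the sliding method~\cite{BN}.

Let $F>F_c$, and choose a passage and $\mu>0$ with $Z_\pm'+Q_\pm\leq F-\mu$. In particular $Z_-\leq(F-\mu)x$. Let $X$ be any solution, and let $Z$ describe its initial descent. Then $Z$ is positive on an interval $(x_0,\infty)$ with $x_0\geq-\infty$. If $x_0$ is finite, it is reached at a finite time and $Z(x_0)=0$. For $\xi>x_0$ define
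\begin{align}
 B_\xi(x)=Z(\xi+x)-Z_-(x)\,,\qquad x\geq0\,.
\end{align}
Let $S$ be the set of $\xi$ for which $B_\xi>0$ everywhere. Since $Z'\to F$ at infinity, $S$ contains all large $\xi$. For the same reason $B_\xi(x)\to\infty$ as $x\to\infty$, locally uniformly in $\xi$, so $S$ is open.

For $\xi\in S$ the memory term in Eq.~\eqref{eq:Z} at $\xi+x$ is at most $Q_-(x)$. Therefore $B_\xi'\geq\mu$ and
\begin{align}\label{eq:slide}
 B_\xi(x)\geq Z(\xi)+\mu x\,.
\end{align}
This inequality passes to limits, so $S$ is also closed in $(x_0,\infty)$. Hence $S=(x_0,\infty)$.

Equation~\eqref{eq:slide} now gives $Z(x)\geq\mu(x-\xi)$ for all $x>\xi>x_0$, which excludes $x_0=-\infty$. We set $x_0=0$ and let $\xi\to0$ to find
\begin{align}
 Z(x)\geq Z_-(x)+\mu x\,.
\end{align}
At the turning point this implies $\ddot X\geq\ddot Y(0)+\mu>0$, so $X$ starts to ascend.

Let $\tilde Z$ describe the ascent. Initially $\tilde Z>Z_+$. As long as $\tilde Z\geq Z_+$ on $[0,x]$, the memory term of $X$ at $x$ is at most $Q_+(x)$, and $\tilde Z'-Z_+'\geq\mu$. Thus $\tilde Z\geq Z_++\mu x$ along the whole ascent, which never ends. The bounds $Z,\tilde Z\geq\mu x$ also give $Q\to0$.

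We conclude that \emph{for $F>F_c$ every solution crosses the sound speed exactly once, and has $\dot X\to\infty$ and $\ddot X\to F$}. It then matches onto the runaway solution of Section~\ref{sec:outer}.

\subsection{Captured walls}
\label{sec:captured}

A solution that is a passage has $\Phi=F$, and hence $F\geq F_c$. For $F<F_c$ every solution is therefore captured, by Section~\ref{sec:once}. It remains to find its velocity.

Let $X\leq X_m$ for $t\geq0$, and introduce
\begin{align}
 \psi(x,t)=\int_0^t\d t'\,h\big(x-X(t')\big)\,,\qquad G(x)=\int_{-\infty}^xh\,.
\end{align}
We have $M(X-X')=\frac12-\int\d x\,h(x-X')G(x-X)$, since both sides vanish at $X=X'$ and have the same $X$-derivative. The function $U$ is bounded for $x\leq X_m$. Equation~\eqref{eq:energy} with $t_a=0$ thus becomes
\begin{align}\label{eq:energy2}
 \tfrac12\dot X^2-FX+\tfrac12t=\int\d x\,\psi(x,t)\,G(x-X)+O(1)\,.
\end{align}
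The integral is at most $\int\psi=t$, so $\dot X=O(\sqrt t)$ and $X=O(t)$. Moreover,
\begin{align}
 \frac{\d}{\d t}\,\frac12\int\d x\,\psi^2=\int_0^t\d t'\,k\big(X(t)-X(t')\big)\leq F-\ddot X\,,
\end{align}
which gives $\int\psi^2\leq2Ft+O(\sqrt t)$.

We split the integral in Eq.~\eqref{eq:energy2} at a point $x_1>X_m$. The part with $x>x_1$ is at most $t[1-G(x_1-X_m)]$. By the Cauchy--Schwarz inequality and $G^2\leq G$, the other part is at most $(\int\psi^2)^{1/2}(x_1-X+{\rm const})^{1/2}$. Let $d\geq0$ be any limit point of $-X/t$. We divide by $t$, and send first $t$ and then $x_1$ to infinity. This leaves
\begin{align}
 Fd+\tfrac12\leq\sqrt{2Fd}\,,\qquad\text{that is,}\qquad \Big(\sqrt{Fd}-\sqrt{1/2}\Big)^2\leq0\,.
\end{align}
Hence \emph{for $F<F_c$ every solution is captured and has $X(t)/t\to-1/(2F)$}. In physical units the mean velocity is $c_s-\mathcal A/(2f)$. By Eq.~\eqref{eq:Pnear}, this is the stationary deflagration velocity for the force $f$. We make no statement about the single value $F=F_c$.

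The stationary deflagration $\dot X=-1/(2F)$ exists and is stable for every $F$, including $F>F_c$. To see this, write the deviation of the sound wave from its stationary form as
\begin{align}
 \tilde\psi=\int_{-\infty}^t\d t'\,h\big(x-X(t')\big)-2F\,G\big(x-X(t)\big)\,.
\end{align}
Then $\partial_t\tilde\psi=(1+2F\dot X)\,h(x-X)$ and $\ddot X=-\int\d x\,\tilde\psi\,h(x-X)$. For square-integrable perturbations, the positive quantity $(1+2F\dot X)^2/(2F)+\int\tilde\psi^2$ is therefore conserved. A wall with $F>F_c$ runs away because it misses this solution.

\subsection{Bounds on the critical force}
\label{sec:bounds}

Every trial passage in Eq.~\eqref{eq:Fc} gives an upper bound. Let $a=7/5$, $\tau=\sqrt{3/(2a)}$ and $\theta=t/\tau$. We take $\ddot Y=a$ for $t\leq0$, $\ddot Y=a(1-\theta)$ for $0\leq t\leq\tau$, and $\ddot Y=0$ afterwards. On the middle interval $Y=(3\theta^2-\theta^3)/4$, so that $Y(\tau)=1/2$.

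The functions $n_\pm$ are non-increasing, while $k\leq1$ has integral $1/2$ on each half-line. The integrals in Eqs.~\eqref{eq:Qpm} are largest when this weight is placed where $n_\pm$ are largest. Thus
\begin{align}
 Q_-(x)\leq\int_x^{x+1/2}n_-\,,\qquad
 Q_+(x)\leq\int_x^{x+1/2}n_-+\int_0^{\min(x,1/2)}(n_-+n_+)\,,
\end{align}
where $\int_0^xn_-=\sqrt{2x/a}$. It follows that
\begin{align}
 \ddot Y+Q\leq
 \begin{cases}
  a+1/\sqrt a\,, & t\leq0\,,\\
  a(1-\theta)+\tau\theta+\sqrt{(1+2Y)/a}\,, & 0\leq t\leq\tau\,,\\
  \tau+\sqrt{2/a}\,, & t\geq\tau\,.
 \end{cases}
\end{align}
The middle expression lies below the straight line joining the other two, because
\begin{align}
 \big[1+(\sqrt2-1)\theta\big]^2-(1+2Y)=\theta(1-\theta)\big(2\sqrt2-2-\theta/2\big)\geq0\,.
\end{align}
The outer values are $2.2452$ and $2.2303$, so that for every wall profile
\begin{align}\label{eq:upper}
 F_c<9/4\,.
\end{align}

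For a lower bound, take any passage and average $Z_\pm'+Q_\pm\leq\Phi$ over its two branches. We use the weights $p_\pm\lambda(x)$, where $p_++p_-=1$ and
\begin{align}
 \lambda(x)=\frac1{\sqrt{lx}}-\frac1l\,,\qquad 0<x<l\,,\qquad \int_0^l\lambda=1\,.
\end{align}
We integrate $\lambda Z_\pm'$ by parts. There are no boundary terms, since $Z_\pm=O(x)$ and $\lambda(l)=0$. We also exchange the integrations in $\lambda Q_\pm$ and drop the positive contribution of $n_-$ at $x>l$. This gives
\begin{align}
 \Phi\geq\sum_\pm\int_0^l\d x\left[p_\pm|\lambda'|Z_\pm+\frac{w_\pm}{\sqrt{2Z_\pm}}\right]
 \geq\frac32\sum_\pm\int_0^l\d x\,\big(p_\pm|\lambda'|\big)^{1/3}w_\pm^{2/3}\,,
\end{align}
where the second step minimizes over $Z_\pm$ at each point, and
\begin{align}
 w_+(x)&=p_+\int_x^l\d x'\,k(x-x')\lambda(x')\,,\\
 w_-(x)&=p_+\int_0^l\d x'\,k(x-x')\lambda(x')+p_-\int_0^x\d x'\,k(x-x')\lambda(x')\,.
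\end{align}
The last bound does not depend on the passage and is positive, so $F_c>0$.

To evaluate it, put $x=lu^2$ and $x'=lu'^2$. Then $|\lambda'|^{1/3}\d x=(4l)^{1/3}\d u$ and $\lambda(x')\d x'=2(1-u')\d u'$. Each $w_\pm$ has the form $\int k\,\d\nu$. The measure $\nu$ has mass $p_+(1-u)^2$ for $w_+$, and mass at most $1$ for $w_-$. For a mass of at most $m$, H\"older's inequality gives $w^{2/3}\geq m^{-1/3}\int k^{2/3}\d\nu$. Therefore
\begin{align}
 F_c&\geq\frac32(4l)^{1/3}\int_{[0,1]^2}\d\Pi\ k\big(l(u^2-u'^2)\big)^{2/3}\,,\\
 \d\Pi&=\Big[p_+(1-u)^{-2/3}\,\mathbf 1_{u'>u}+p_-^{1/3}\big(p_++p_-\mathbf 1_{u'<u}\big)\Big]\,2(1-u')\,\d u\,\d u'\,.
\end{align}
We need two elementary moments. With the choice $p_-=8/27$ they are
\begin{align}
 C_0&=\int\d\Pi=\tfrac37\,p_++p_-^{1/3}\big(p_++\tfrac23\,p_-\big)=0.90241\,,\\
 C_2&=\int\d\Pi\,(u^2-u'^2)^2=\tfrac{311}{9880}\,p_++p_-^{1/3}\big(\tfrac7{45}\,p_++\tfrac{41}{315}\,p_-\big)=0.12084\,.
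\end{align}
Suppose that $k(x)\geq e^{-\kappa x^2}$. Jensen's inequality then bounds the integral over $\Pi$ from below by $C_0\exp[-2\kappa l^2C_2/(3C_0)]$. Choosing $l^2=C_0/(4\kappa C_2)$, we arrive at
\begin{align}\label{eq:lower}
 F_c\geq\frac32\,C_0\left(\frac{4C_0}{e\,\kappa\,C_2}\right)^{1/6}>2.018\,\kappa^{-1/6}\,.
\end{align}

\section{Matching to particle physics models}
\label{sec:models}

Combining Eqs.~\eqref{eq:f} and~\eqref{eq:F} with the results of the last section, we find that in a weak transition the wall breaks through the sound speed and runs away if
\begin{align}\label{eq:criterion}
 \boxed{\ \Delta p>\Delta p_c=\frac{F_c}{\chi}\left(\frac{\sigma\Lambda^4}{48\,\omega^2D_0}\right)^{1/3}\ }
\end{align}
and is captured on the deflagration branch if $\Delta p<\Delta p_c$. The right-hand side is fixed by the effective potential. For $F\gg1$ the relevant velocity range widens to $\varepsilon\sqrt F$, which remains small as long as the wall is thin. The runaway conclusion thus covers all $\Delta p_c<\Delta p\ll\sigma/D_0$.

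As an example, consider a quartic potential with a thermal mass,
\begin{align}
 W=\frac{16V_b}{\phi_0^4}\,\phi^2(\phi-\phi_0)^2+\frac{\Lambda}{2}\,\frac{T^2-T_c^2}{T_c^2}\,\frac{\phi^2}{\phi_0^2}\,,
\end{align}
where $V_b$ is the barrier height. The kink is $\phi_k=\phi_0y$ with $y=1/(1+e^\zeta)$, $\zeta=2z/L$ and $L^2=\phi_0^2/(8V_b)$. We have $q=\Lambda y^2$ and $\sigma=\phi_0^2/(3L)$. The heat is released with the profile $h_0(\zeta)=2y^2(1-y)$, for which $\int h_0^2\,\d\zeta=1/5$. Hence $D_0=5L/2$ and $\sigma/D_0=16V_b/15$.

To apply Eq.~\eqref{eq:lower} we need $\kappa$. Let $\langle\cdot\rangle$ be the average with weight $5h_0^2\,\d\zeta$, and put $g=y(1-y)$ and $j=5|x|/2$. Then $k(x)=\langle h_0(\zeta+j)h_0(\zeta-j)/h_0(\zeta)^2\rangle$. Since $(\ln h_0)''=-3g$, Jensen's inequality gives
\begin{align}
 \ln k(x)\geq-3\int_{-j}^{j}\d j'\,(j-|j'|)\,\langle g(\zeta+j')\rangle\,.
\end{align}
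As $g$ is even, only the even part of $h_0^2$ contributes, and this equals $2g^2(1-2g)$. Both it and $g$ decrease with $|\zeta|$. The overlap of two such functions is largest at zero shift, by the rearrangement inequality~\cite{LL}. We may therefore replace the average by $\langle g\rangle=4/21$, which gives $\ln k\geq-25x^2/7$. With $\kappa=25/7$, Eqs.~\eqref{eq:upper} and~\eqref{eq:lower} become
\begin{align}
 1.63<F_c<2.25\,.
\end{align}
The criterion~\eqref{eq:criterion} now reads
\begin{align}\label{eq:quartic}
 \Delta p_c=C\left(\frac{V_b\Lambda^4}{\omega^2}\right)^{1/3},\qquad
 C=\frac{F_c}{45^{1/3}\chi}\,,\qquad 1.76<C<2.44\,.
\end{align}
In terms of the bag parameters, the wall runs away for
\begin{align}\label{eq:alphadyn}
 \alpha_N>\frac{1-b}{3}+\frac{4C}{3}\left(\frac{V_b}{\Lambda}\right)^{1/3}(1-b)^{5/3}\,.
\end{align}

Let us compare this with the stationary thresholds. The value $\alpha_{\rm crit}$ of Ref.~\cite{AGT} belongs to a planar deflagration moving at $c_s$. There the backreaction is limited by the nonlinear correction $\beta\Theta_+$ to the speed of the outgoing wave, with $\beta=(1-c_s^2)/c_s$. Including this term in Eq.~\eqref{eq:sound}, with $\Theta_+=0$ behind the wall, gives $\beta\Theta_+^2/2=(\mathcal A/\Lambda)(1-q/\Lambda)$. Hence $P=\frac23\Lambda\sqrt{\delta/6}$, and at leading order
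\begin{align}
 \alpha_{\rm crit}=\frac{1-b}{3}+\frac{8}{9\sqrt6}\,(1-b)^{3/2}\,.
\end{align}
Hybrids raise the stationary threshold to $\alpha_p^{\rm SS}=\frac{10}{9}\sqrt{2/3}\,(1-b)^{3/2}$, see Eq.~(2) of Ref.~\cite{LV}. For the threshold $\alpha_p^c=4\Delta p_c/(3\omega)$ we obtain
\begin{align}
 \frac{\alpha_p^c}{\alpha_p^{\rm SS}}<3.6\left(\frac{V_b^2}{\Lambda\omega}\right)^{1/6}.
\end{align}
The right-hand side is of order $(\delta/\varepsilon^2)^{1/2}$ and vanishes in the weak limit. For $a_+\to\infty$, walls therefore run away on a fraction of the interval $(1-b)/3<\alpha_N<\alpha_{\rm crit}$ that tends to one.

We turn to the dynamical criterion of Ref.~\cite{LV}, Eq.~(3) there. For $c_s^2=1/3$ and the fitted value of its parameter, it places the threshold at the smaller of $\alpha_p^{\rm SS}$ and
\begin{align}
 \alpha_p^{\rm fit}=60.64\left(\frac{1-b}{\phi_0/T_n}\right)^3\frac{S_3/T_n}{140}\left(\frac{g_*}{106.75}\right)^{1/2}.
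\end{align}
We insert the thin-wall action $S_3=16\pi\sigma^3/(3\Delta p^2)$, together with $\sigma^2=8\phi_0^2V_b/9$ and $\omega=2\pi^2g_*T_n^4/45$, and solve for $\Delta p$. Both criteria then depend on the same variable $\eta=\Lambda^2/(\omega V_b)\simeq25\,\varepsilon^3$:
\begin{align}
 \frac{\Delta p^{\rm fit}}{V_b}\simeq0.87\,\eta^{1/2}\,,\qquad
 \frac{\Delta p_c}{V_b}=C\,\eta^{2/3}\,.
\end{align}
The fit thus identifies the right variable, but its exponent cannot persist for $\eta\to0$, whatever the value of the fitted parameter. The ratio of the two expressions varies only as $\eta^{1/6}$.

The simulations of Ref.~\cite{LV} cover $1-b\geq0.01$ and $\phi_0/T_n\geq0.5$. There the conditions~\eqref{eq:weak} are at best marginal, and we do not claim that Eq.~\eqref{eq:quartic} is more accurate than the fit. Our regime can, however, be reached at fixed $g_*$ and fixed $S_3/T_n$. For a fixed thermal mass one has $\Lambda\propto\phi_0^2T_n^2$. Along the threshold, $\eta$ and $\delta/\varepsilon^2$ then both scale as $(\phi_0/T_n)^{6/5}$, and they become small for small $\phi_0/T_n$.

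Finally, the criterion is not tied to the initial condition~\eqref{eq:free}. The earlier history enters Eq.~\eqref{eq:main} only through $f=\sigma\gamma_s^3\ddot R_*$, where $\ddot R_*$ is the acceleration with which the wall would reach $c_s$ at constant temperature. The wall breaks through if
\begin{align}\label{eq:acc}
 \ddot R_*>F_c\,\frac{\gamma_s\varepsilon^2}{D_0}\,.
\end{align}
This form also applies when an instantaneous dissipative friction of order $\Delta p$, smooth in $\dot R$, is added to Eq.~\eqref{eq:wall}. Such a friction varies by $O(\varepsilon\Delta p)$ during the crossing, and the heat it produces is a fraction $\Delta p/\Lambda\sim\delta/\varepsilon$ of the latent heat. At leading order it only changes $\ddot R_*$. Equation~\eqref{eq:acc} then decides between a deflagration and a supersonic wall, provided that sound is not appreciably damped during the time $D/\varepsilon$.

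\section{Conclusions}
\label{sec:conc}

We have determined when a nucleated bubble wall in local equilibrium breaks through the hydrodynamic obstruction in a weak transition. Near the sound speed the dynamics reduces to Eq.~\eqref{eq:main}. A conservation law of this equation shows that a wall which falls back once never gets through. A comparison argument shows that success is monotonic in the driving force. Together they give a single threshold, characterized by Eq.~\eqref{eq:Fc}, which for the quartic potential lies between $1.63$ and $2.25$.

The resulting criterion depends on the tension and the width of the wall, which do not appear in the matching conditions. At fixed $V_b/\Lambda$, the critical value of $\alpha_N-(1-b)/3$ scales as $(1-b)^{5/3}$, whereas the stationary analysis gives $(1-b)^{3/2}$. In between, a stable deflagration exists but is not reached. This gives an analytical account of the early runaways seen in Ref.~\cite{KLZ}, and it fixes the weak-transition limit of the criterion sought in Ref.~\cite{LV}.

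Some questions remain. After capture, the net force grows slowly from $\chi\Delta p$ to $\Delta p$ as the curvature of the wall decreases. The stability found in Section~\ref{sec:captured} suggests that the wall then follows the deflagration branch, as stationary treatments assume, but we have not proved this. For $\delta\sim\varepsilon^2$ the outgoing wave obeys a forced Burgers equation, which should describe the crossover to the stationary threshold. We have also left aside non-spherical perturbations and the additional friction that eventually limits ultrarelativistic walls~\cite{BM}.

\end{document}
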